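\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Inverse semigroups with arbitrary addition]{Semiring identities in inverse semigroups with arbitrary addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite additively idempotent semirings whose multiplicative reduct is an inverse semigroup, without assuming that the addition comes from the natural order. If the variety of such a semiring contains the 5-element Brandt semiring $B_2$, we prove that the semiring is finitely based exactly when it is equationally equivalent to $B_2$. We also prove that the commutative ones are finitely based. This solves the Finite Basis Problem for every addition on a finite combinatorial, or even fundamental, inverse semigroup. Two examples show that the criterion known for the natural addition fails in both directions for general additions.
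\end{abstract}

\maketitle

\section{Introduction and summary}

An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a semigroup $(S,\cdot)$ with a semilattice operation $+$ over which multiplication distributes on both sides. It is ordered by $a\le b\iff a+b=b$. We call an ai-semiring \emph{inverse} if $(S,\cdot)$ is an inverse semigroup. Such structures are studied in~\cite{McAlister-07}, and our references for inverse semigroups are~\cite{Lawson-99,Petrich-84}. An inverse ai-semiring also carries the \emph{natural partial order}
$$a\preceq b\iff a=aa^{-1}b.$$
We call it \emph{natural} if $\le$ is the reverse of $\preceq$. The natural inverse ai-semirings are also known as naturally semilattice-ordered inverse semigroups.

An inverse semigroup $S$ is \emph{Clifford} if it is a union of groups, and \emph{locally Clifford} if $eSe$ is Clifford for each idempotent $e$. It is \emph{combinatorial} if its subgroups are trivial, and \emph{fundamental} if only idempotents commute with all idempotents. Combinatorial inverse semigroups are fundamental. So is the rook monoid $\mathcal R_k$ of zero-one $k\times k$-matrices with at most one unit in each row and column. When applied to a semiring, these adjectives and the word ``commutative'' refer to multiplication.

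Let $B_k$ consist of the zero matrix and the $k\times k$ matrix units $e_{ij}$. For a group $G$, let $G^\flat$ be $G$ with a zero adjoined. Both become natural inverse ai-semirings if the sum of any two distinct elements is declared to be $0$. In particular, $0$ is their greatest element with respect to $\le$.

Many inverse ai-semirings are not natural. The smallest is the 2-element distributive lattice $D_2$. From any inverse ai-semiring $S$ one gets two more: $S\times D_2$, and the semiring $S^\bot$ obtained by adjoining an element $\bot$ with $\bot+a=a$ and $\bot a=a\bot=\bot$. For an example of a different kind, index the rows and columns of Boolean $2\times2$-matrices by $\mathbb Z_2$. Let $W$ consist of an element $\top$, absorbing for both operations, and the eight pairs $(M,g)$ such that $g\in\mathbb Z_2$ and $M_{ij}=0$ unless $j=i+g$. Put
$$(M,g)(N,h)=(MN,g+h),\qquad
(M,g)+(N,h)=\begin{cases}(M\vee N,g)&\text{if }g=h,\\ \top&\text{otherwise.}\end{cases}$$
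This is an inverse ai-semiring, and its multiplicative reduct maps onto $\mathcal R_2$.

We work in the signature $\{+,\cdot\}$ and write $\var S$ for the variety generated by $S$. Two algebras are \emph{equationally equivalent} if they generate the same variety. An algebra is \emph{finitely based} if its variety can be defined by finitely many identities. Jackson, Ren and Zhao~\cite[Problem~7.7(3)]{Jackson-22} asked which finite natural inverse ai-semirings have this property. The Clifford case goes back to Jackson~\cite{Jackson-08}. Gusev and Volkov~\cite{Gusev-23} reduced the combinatorial case to $B_2$, and Shaprynski\u\i~\cite[Theorem~1]{Shaprynskii-26} proved that $B_2$ is finitely based. Shao and Yue then gave the full answer.

\begin{theoremA}[{\!\cite{Shao-26}}]
A finite natural inverse ai-semiring is finitely based if and only if either it is combinatorial and locally Clifford, or it is Clifford and all Sylow subgroups of its maximal subgroups are abelian.
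\end{theoremA}

This leaves the question of what happens when the addition is not prescribed.

\begin{problem}
\label{general}
Which finite inverse ai-semirings are finitely based?
\end{problem}

Two known obstructions apply to any addition. A finite ai-semiring is nonfinitely based if it has a nonabelian nilpotent subgroup~\cite[Theorem~6.1]{Jackson-22}, or if its variety contains the Brandt monoid $B_2^1$ with its natural addition~\cite{Ren-26}. Neither covers $B_2\times D_2$ or $B_2^\bot$. Our main result solves Problem~\ref{general} for all semirings whose variety contains $B_2$. It shows that, among these, the finite basis theorem of~\cite{Shaprynskii-26} is the only positive case.

\begin{theorem}
\label{main1}
Let $S$ be a finite inverse ai-semiring with $B_2\in\var S$. Then $S$ is finitely based if and only if it is equationally equivalent to $B_2$.
\end{theorem}

The hypothesis is easy to check. Semigroup terms will be called \emph{words} and semiring terms \emph{polynomials}, and $\mathbf p\le\mathbf q$ stands for the identity $\mathbf p+\mathbf q\approx\mathbf q$. Let $n\ge1$ be such that $a^n$ is idempotent for all $a\in S$. By Lemma~\ref{B2} below, $B_2\in\var S$ if and only if $S$ violates
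\begin{equation}
\label{power}
x^{n+1}\le x.
\end{equation}
By Lemma~\ref{small}, this happens for \emph{every} addition if $(S,\cdot)$ has a subsemigroup isomorphic to $B_2$. It also happens for every addition if $(S,\cdot)$ is not Clifford but is fundamental or locally Clifford.

For natural semirings, Theorem~\ref{main1} follows from Theorem~A. The new part is that all the other semirings in question are nonfinitely based. In particular, so are $B_2\times D_2$ and $B_2^\bot$. Other semirings that lose their finite basis under these two constructions appear in~\cite{Ma-26,Yue-26}.

Our second result concerns semirings that satisfy~\eqref{power}. Commutative ai-semirings with $x^{n+1}\approx x$ were analysed in~\cite{Ren-20} for square-free $n$; we allow any $n$.

\begin{theorem}
\label{main2}
Every finite commutative inverse ai-semiring is finitely based.
\end{theorem}

\begin{corollary}
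\label{classification}
Let $S$ be a finite inverse ai-semiring which is fundamental, or is locally Clifford and has only nilpotent subgroups. Then $S$ is finitely based if and only if it is commutative or equationally equivalent to $B_2$.
\end{corollary}

Thus the combinatorial case is settled for all additions. In view of Theorem~A, one might expect that a finite inverse ai-semiring is finitely based exactly when it is equationally equivalent to $B_2$ or is Clifford with abelian Sylow subgroups. Both implications are false.

\begin{theorem}
\label{main3}
\textup{1)} There is a nonfinitely based finite Clifford ai-semiring in which all Sylow subgroups of all maximal subgroups are abelian.

\textup{2)} The 9-element inverse ai-semiring $W$ is finitely based.
\end{theorem}

The semiring $W$ satisfies $x^3\le x$, has abelian subgroups, and is not locally Clifford. Its multiplicative reduct is even inherently nonfinitely based~\cite{Sapir-88}. So neither half of the second hypothesis in Corollary~\ref{classification} can be dropped. We do not solve Problem~\ref{general} completely: we have no general criterion for the noncommutative, non-natural semirings that satisfy~\eqref{power}.

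The three theorems are proved in Sections~\ref{sec1}, \ref{sec2} and~\ref{sec3} respectively.

\section{Proof of Theorem~\ref{main1}}
\label{sec1}

Throughout this section and the next, $S$ is a finite inverse ai-semiring and $n$ is as above. We identify a polynomial $\mathbf p$ with the finite set of its words and write $c(\mathbf p)$ for the set of its letters. Every identity is equivalent to finitely many inequalities $\mathbf w\le\mathbf p$ in which $\mathbf w$ is a word. If such an inequality holds in $B_2$, then $c(\mathbf w)\subseteq c(\mathbf p)$: send the letters of $\mathbf p$ to $e_{11}$ and all others to $0$. If it holds in $D_2$, then $c(\mathbf u)\subseteq c(\mathbf w)$ for some $\mathbf u\in\mathbf p$: send the letters of $\mathbf w$ to the top element and all others to the bottom one.

Collapsing the pairs with a zero entry turns $B_k\times B_l$ into $B_{kl}$, and $G^\flat\times H^\flat$ into $(G\times H)^\flat$. In particular, $B_4\in\var B_2$.

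We begin with two elementary facts about the order $\le$.

\begin{lemma}
\label{order}
If $a\le b$ in $S$, then $b^{-1}a$ and $ab^{-1}$ are idempotents and $a^{-1}\le b^{-1}$. Consequently,
\begin{equation}
\label{coset}
u,v,w\le c\quad\text{implies}\quad uv^{-1}w\le c.
\end{equation}
\end{lemma}
\begin{proof}
Put $f=b^{-1}b$ and $y=b^{-1}a$. Then $fy=y\le f$ and $y^{-1}f=y^{-1}$. We have $y^2\le fy=y$, so $y^n\le y\le f$. We also have
$$y^{-1}=y^{-1}yy^{-1}\le y^{-1}fy^{-1}=y^{-2},$$
so $y^{-1}\le y^{-n}=y^n\le f$. Hence $y=yy^{-1}y\le yfy=y^2$, and $y$ is an idempotent. Dually, so is $ab^{-1}$. Therefore $b^{-1}a=a^{-1}b$ and $ab^{-1}=ba^{-1}$, which gives
$$a^{-1}\le a^{-1}ba^{-1}=b^{-1}aa^{-1}\le b^{-1}ba^{-1}=b^{-1}ab^{-1}\le b^{-1}.$$
Now $u,v,w\le c$ implies $uv^{-1}w\le cc^{-1}c=c$.
\end{proof}

\begin{lemma}
\label{D2}
If $S$ has no subsemiring isomorphic to $D_2$, then $S$ is natural.
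\end{lemma}
\begin{proof}
Let $f\preceq e$ be idempotents and put $g=e+f$. Then $g^2=g$, $fg=gf=f$ and $f\le g$. As $\{f,g\}$ is not a copy of $D_2$, we get $g=f$, that is, $e\le f$. Hence $b\preceq a$ implies $a=aa^{-1}a\le bb^{-1}a=b$.

Conversely, let $a\le b$ and put $m=ab^{-1}b$. Then $m\le b$. Since $ab^{-1}$ is an idempotent, $m\preceq b$, so $b\le m$ by the previous paragraph. Thus $b=m\preceq a$.
\end{proof}

Below we evaluate words that involve formal inverses of letters. Cancelling a factor $xx^{-1}$ or $x^{-1}x$ can only increase the value of such a word with respect to $\preceq$.

\begin{lemma}
\label{B2}
If $a\in S$ and $a^{n+1}\not\le a$, then the subsemiring generated by $a$ and $a^{-1}$ has a homomorphism onto $B_2$. Hence $B_2\in\var S$ if and only if $S$ violates~\eqref{power}.
\end{lemma}
\begin{proof}
Consider words and polynomials in $x$ and $x^{-1}$. Let $\alpha$ evaluate them at $a,a^{-1}$, and let $\beta$ evaluate them at $e_{12},e_{21}$. The \emph{span} of a word is the difference between the largest and the smallest exponent sum of its prefixes, including the empty prefix.

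The idempotent $a^n$ commutes with $a$ and $a^{-1}$, and $a^naa^{-1}=a^na^{-1}a=a^n$. So $a^n\alpha(\mathbf u)$ depends only on the exponent sum of the word $\mathbf u$. If $\mathbf u$ has span at least $n$, it has a factor with exponent sum $\pm n$. The value of this factor is $\preceq a^n$, so $\alpha(\mathbf u)=a^n\alpha(\mathbf u)$. Thus every word of span at least $n$ and exponent sum $1$ has value $a^{n+1}$.

We claim that a word $\mathbf w$ with $\alpha(\mathbf w)\le a$ has the form $x(x^{-1}x)^k$. Suppose it does not. Then $\mathbf w'=xx^{-1}\mathbf wx^{-1}x$ contains two equal adjacent symbols, and $\alpha(\mathbf w')\le a$. The word $\mathbf v=\mathbf w'(\mathbf w')^{-1}x$ has exponent sum $1$ and span $s\ge2$, and $\alpha(\mathbf v)\le a$ by~\eqref{coset}. Let $\theta$ be the substitution $x\mapsto\mathbf v$, $x^{-1}\mapsto\mathbf v^{-1}$. It preserves exponent sums and increases every span by $s-1$. By Lemma~\ref{order}, $\alpha(\theta(\mathbf u))\le\alpha(\mathbf u)$ for all $\mathbf u$. Hence $a^{n+1}=\alpha(\theta^n(x))\le a$, a contradiction.

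Now let $\alpha(\mathbf p)=\alpha(\mathbf q)$ and $\beta(\mathbf p)=e_{ij}$. Choose words $\mathbf s,\mathbf t$ with $\beta(\mathbf s)=e_{1i}$ and $\beta(\mathbf t)=e_{j2}$. All words of $\mathbf{spt}$ have the form $x(x^{-1}x)^k$, so $\alpha(\mathbf{sqt})=\alpha(\mathbf{spt})=a$. By the claim, $\beta(\mathbf{sqt})=e_{12}$, which forces $\beta(\mathbf q)=e_{ij}$. By symmetry, $\alpha(\mathbf p)=\alpha(\mathbf q)$ always implies $\beta(\mathbf p)=\beta(\mathbf q)$. This gives the homomorphism. Finally, $B_2$ violates~\eqref{power} at $x=e_{12}$.
\end{proof}

\begin{lemma}
\label{bottom}
If $a^{n+1}\not\le a$ and $z\le a$ for some idempotent $z$, then $B_2^\bot\in\var S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{order}, $za^{-1}$ and $a^{-1}z$ are idempotents, so they equal their inverses $az$ and $za$. It follows that $az=zaz=za$. Denote this idempotent by $f$. Then $f=f^2=a^2z=af=fa$, and inversion gives $a^{-1}f=fa^{-1}=f$. Moreover, $f=fa=za^{-1}a\le a$, whence also $f\le a^{-1}$.

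Let $T$ be the subsemiring generated by $a$ and $a^{-1}$. We have $ft=tf=f\le t$ for all $t\in T$. By Lemma~\ref{B2}, $T$ maps onto $B_2$, which has no least element. Hence $f\notin T$, and $T\cup\{f\}\cong T^\bot$ maps onto $B_2^\bot$.
\end{proof}

Let $A$ be an ai-semiring and $r\ge1$. We say that a set $L$ of words is \emph{$r$-closed for $A$} if it contains every word $\mathbf v$ such that $A$ satisfies $\mathbf v\le\mathbf u_1+\dots+\mathbf u_r$ for some $\mathbf u_1,\dots,\mathbf u_r\in L$. The next lemma is a form of a standard argument; compare~\cite[Lemma~2.2]{Ma-26}.

\begin{lemma}
\label{closed}
Let $A\in\var S$. Suppose that for every $r$ there are an inequality $\mathbf w\le\mathbf p$ true in $S$ and a set $L$, $r$-closed for $A$, such that $\mathbf p\subseteq L$ and $\mathbf w\notin L$. Then $S$ is nonfinitely based.
\end{lemma}
\begin{proof}
Suppose that $S$ has a finite basis $\Sigma$ of inequalities $\mathbf w_0\le\mathbf p_0$. Choose $r\ge\sum_{\mathbf u\in\mathbf p_0}|\mathbf w_0|^{|\mathbf u|}$ for all of them, and take the corresponding $\mathbf w$, $\mathbf p$ and $L$. Call two polynomials $\mathbf q,\mathbf q'$ equivalent if
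$$\mathbf{sqt}\subseteq L\iff\mathbf{sq}'\mathbf t\subseteq L$$
for all possibly empty words $\mathbf s,\mathbf t$. This is a congruence on the free ai-semiring, and the quotient violates $\mathbf w\le\mathbf p$. We get a contradiction by showing that the quotient satisfies $\Sigma$.

Let $\sigma$ substitute polynomials for letters, let $\mathbf s\sigma(\mathbf p_0)\mathbf t\subseteq L$, and let $\mathbf v\in\mathbf s\sigma(\mathbf w_0)\mathbf t$. Forming $\mathbf v$ uses at most $|\mathbf w_0|$ words of each $\sigma(x)$. So there are nonempty sets $\sigma'(x)\subseteq\sigma(x)$ of size at most $|\mathbf w_0|$ with $\mathbf v\in\mathbf s\sigma'(\mathbf w_0)\mathbf t$. Then $A$ satisfies $\mathbf v\le\mathbf s\sigma'(\mathbf p_0)\mathbf t$, and the right side consists of at most $r$ words of $L$. Hence $\mathbf v\in L$, as required.
\end{proof}

We apply Lemma~\ref{closed} to two families of inequalities. Both use the polynomial
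$$\mathbf z_m=\sum_{i=1}^m x_iy_i+\sum_{i=1}^{m-1}x_iy_{i+1},$$
whose words correspond to the edges of the path
\begin{equation}
\label{path}
y_1,\ x_1,\ y_2,\ x_2,\ \dots,\ y_m,\ x_m.
\end{equation}
In the natural case such a zigzag can be shortened step by step using Garvacki\u\i's identity~\cite{Garvackii-71}, which is part of the basis in~\cite{Shaprynskii-26}. That identity fails in $D_2$.

\begin{lemma}
\label{first}
If $B_2^\bot\in\var S$, then $S$ is nonfinitely based.
\end{lemma}
\begin{proof}
Given $r$, put $m=2r$, $\mathbf p=y_1+\mathbf z_m+x_m$ and $X=c(\mathbf p)$. The free semigroup on $X$ in the variety generated by $(S,\cdot)$ is finite. Let $\mathbf w$ be a word with $c(\mathbf w)=X$ that represents an element of its least ideal.

We first show that $S$ satisfies $\mathbf w\le\mathbf p$. Fix an evaluation $\varphi\colon X\to S$, and consider all words $\mathbf v$ over $X\cup X^{-1}$ with $\varphi(\mathbf v)\le\varphi(\mathbf p)$. By~\eqref{coset}, their images in the free group on $X$ form a right coset $C$ of a subgroup $H$. Since $\mathbf p\subseteq C$, the subgroup $H$ contains $x_1=(x_1y_1)y_1^{-1}$ and all the elements $x_{i+1}x_i^{-1}=(x_{i+1}y_{i+1})(x_iy_{i+1})^{-1}$. So it contains every $x_i$. Then $x_m\in C\cap H$ gives $C=H$, and hence $H$ contains every $y_i$. Thus $C$ is the whole free group. In particular, some $\mathbf v$ with $\varphi(\mathbf v)\le\varphi(\mathbf p)$ reduces to $\mathbf w$, and then $\varphi(\mathbf v)\preceq\varphi(\mathbf w)$.

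The element $\varphi(\mathbf w)$ lies in the least ideal $K$ of the subsemigroup $T$ generated by $\varphi(X)$. Since idempotents commute, $K$ is a group. Its identity $z$ commutes with all elements of $T$ and hence with their inverses. So $t\mapsto tz$ is a homomorphism from the inverse subsemigroup generated by $T$ onto $K$, and $\varphi(\mathbf v)z=\varphi(\mathbf w)z=\varphi(\mathbf w)$. On the other hand, $\varphi(\mathbf v)\preceq\varphi(\mathbf w)$ gives $\varphi(\mathbf v)z=\varphi(\mathbf v)$. Therefore $\varphi(\mathbf w)=\varphi(\mathbf v)\le\varphi(\mathbf p)$.

Now let $L$ be the set of words $\mathbf v$ such that $|c(\mathbf v)|\le3$ and $B_2^\bot$ satisfies $\mathbf v\le\mathbf p$. Then $\mathbf p\subseteq L$ and $\mathbf w\notin L$. It remains to check that $L$ is $r$-closed for $B_2^\bot$. Suppose that $B_2^\bot$ satisfies $\mathbf v\le\mathbf u_1+\dots+\mathbf u_r$ with all $\mathbf u_i\in L$. Then it satisfies $\mathbf v\le\mathbf p$, and $|c(\mathbf v)|\le3r<|X|$. Let $\mathbf p'$ consist of the words of $\mathbf p$ whose letters all occur in $\mathbf v$. Sending the letters outside $c(\mathbf v)$ to $\bot$, we see that $\mathbf p'$ is nonempty and that $B_2$ satisfies $\mathbf v\le\mathbf p'$. In particular, $c(\mathbf v)=c(\mathbf p')$.

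Delete from the path~\eqref{path} a letter that does not occur in $\mathbf v$. To the left of it put $x_i\mapsto e_{11}$, $y_i\mapsto e_{12}$, and to the right of it put $x_i\mapsto e_{12}$, $y_i\mapsto e_{22}$. Every word of $\mathbf p'$ takes the value $e_{12}$, and hence so does $\mathbf v$. Therefore exactly one letter of $\mathbf v$ has the value $e_{12}$, and this letter occurs in every word of $\mathbf p'$. So $c(\mathbf v)$ consists of this letter and at most two of its neighbours in~\eqref{path}. Thus $\mathbf v\in L$, and Lemma~\ref{closed} applies.
\end{proof}

\begin{lemma}
\label{second}
If $B_2,D_2\in\var S$ and $B_2^\bot\notin\var S$, then $S$ is nonfinitely based.
\end{lemma}
\begin{proof}
Given $r$, take $m>r$ and put $\mathbf p=x_mty_1+\mathbf z_m$, where $t$ is a new letter. We show that $S$ satisfies
\begin{equation}
\label{loop}
x_mt^{n+1}y_1\le\mathbf p.
\end{equation}
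Fix an evaluation, and denote letters and their values alike. Repeated use of~\eqref{coset} gives
$$(x_my_m)(x_{m-1}y_m)^{-1}(x_{m-1}y_{m-1})\cdots(x_1y_2)^{-1}(x_1y_1)\le\mathbf p.$$
The left side equals $x_mzy_1$ for the idempotent
$$z=(y_my_m^{-1})(x_{m-1}^{-1}x_{m-1})\cdots(y_2y_2^{-1})(x_1^{-1}x_1).$$
For $a=t+z$ we therefore have $x_may_1\le\mathbf p$. Since $z\le a$, Lemma~\ref{bottom} yields $a^{n+1}\le a$. Hence $t^{n+1}\le a$, and~\eqref{loop} follows.

By Lemma~\ref{closed}, it now suffices to show that the set $\mathbf p$ itself is $r$-closed for $B_2\times D_2$. Suppose that this semiring satisfies $\mathbf v\le\mathbf p'$, where $\mathbf p'$ consists of at most $r$ words of $\mathbf p$. Some word of $\mathbf z_m$ is missing from $\mathbf p'$. Deleting the corresponding edge splits the path~\eqref{path} into a left part containing $y_1$ and a right part containing $x_m$. Evaluate in $B_4$ by $t\mapsto e_{23}$ and
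$$x_i\mapsto e_{13},\ y_i\mapsto e_{34}\ \text{ on the left},\qquad
x_i\mapsto e_{12},\ y_i\mapsto e_{24}\ \text{ on the right}.$$
Every word of $\mathbf p'$ takes the value $e_{14}$, and hence so does $\mathbf v$. Also, the inequality holds in $D_2$, so $c(\mathbf u)\subseteq c(\mathbf v)$ for some $\mathbf u\in\mathbf p'$. There are two cases.

\emph{Case}~1: $\mathbf v=x_iy_j$. Then $\mathbf u=\mathbf v$.

\emph{Case}~2: $\mathbf v=x_ity_j$ with $x_i$ on the right and $y_j$ on the left. No word of $\mathbf p'\cap\mathbf z_m$ has letters in both parts, so $\mathbf u=x_mty_1=\mathbf v$.

In both cases $\mathbf v\in\mathbf p$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main1}}]
The ``if'' part is~\cite[Theorem~1]{Shaprynskii-26}. Suppose that $S$ is finitely based. Lemmas~\ref{first} and~\ref{second} show that $D_2\notin\var S$, so $S$ is natural by Lemma~\ref{D2}. It violates~\eqref{power}, so it is not Clifford. By Theorem~A, it is combinatorial and locally Clifford. Such inverse semigroups lie in the inverse semigroup variety generated by $B_2$~\cite[Section~XII.4]{Petrich-84}. In that variety the greatest lower bound of $x$ and $y$ is given by the term $(xy^{-1})^2x$, see~\cite{Leech-95}. Hence $S\in\var B_2$.
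\end{proof}

\section{Proofs of Theorem~\ref{main2} and Corollary~\ref{classification}}
\label{sec2}

A commutative $S$ satisfies the system $\Delta=\{xy\approx yx,\ x^{n+1}\approx x\}$. For a polynomial $\mathbf p$, let $\langle\mathbf p\rangle$ be the set of all products of $jn+1$ words of $\mathbf p$, where $j\ge0$ and repetitions are allowed. Since $\Delta$ implies $\mathbf p^{jn+1}\approx\mathbf p$, it implies $\mathbf u\le\mathbf p$ for every $\mathbf u\in\langle\mathbf p\rangle$.

\begin{lemma}
\label{Helly}
Let $S$ be commutative. There is a number $r$ with the following property: if $S$ satisfies $\mathbf w\le\mathbf p$, then it satisfies $\mathbf w\le\mathbf p'$ for a sum $\mathbf p'$ of at most $r$ words from $\langle\mathbf p\rangle$.
\end{lemma}
\begin{proof}
Write $\mathbf p=\mathbf p_1+\mathbf p_2$, where $\mathbf p_1$ collects the words whose letters all occur in $\mathbf w$. If one of the two parts is empty, it is omitted below. Let $\mathbf e_1$ be the product of the $n$th powers of the words of $\mathbf p_1$, and $\mathbf e_2$ the product of the $n$th powers of all words of $\mathbf p$. Substitute $x\mathbf e_1$ for each $x\in c(\mathbf p_1)$, and $x\mathbf e_2$ for each $x\in c(\mathbf p)\setminus c(\mathbf w)$. Modulo $\Delta$, this fixes $\mathbf w$ and turns $\mathbf p$ into $\mathbf p_1\mathbf e_1+\mathbf p_2\mathbf e_2\subseteq\langle\mathbf p\rangle$. So we may assume that $\mathbf p=\mathbf p_1+\mathbf p_2$, where all words of $\mathbf p_i$ have the same set of letters $Y_i$.

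Divide the letters into at most seven classes according to their membership in $c(\mathbf w)$, $Y_1$ and $Y_2$. Given an evaluation, multiply the value of each letter by the $n$th powers of the values of all letters in its class. This does not change the value of $\mathbf w$ or of any word in $\langle\mathbf p_1\rangle\cup\langle\mathbf p_2\rangle$. We may therefore consider only evaluations that send each class into one maximal subgroup.

Fix these subgroups. The corresponding evaluations $\xi$ form a finite abelian group $\Gamma$. There are maximal subgroups $G_0,G_1,G_2$ of $S$ such that $\mathbf w$ defines a homomorphism $\Gamma\to G_0$ and each word of $\langle\mathbf p_i\rangle$ defines a homomorphism $\Gamma\to G_i$. Fix also $c\in S$ and $g\in G_0$ with $g\not\le c$. The system
\begin{equation}
\label{system}
\mathbf w(\xi)=g,\qquad\mathbf u(\xi)\le c\quad(\mathbf u\in\mathbf p)
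\end{equation}
has no solution in $\Gamma$. We have made one of at most $|S|^9$ possible choices. So it suffices to find at most $2|S|+2$ words of $\langle\mathbf p_1\rangle\cup\langle\mathbf p_2\rangle$ which, used in place of $\mathbf p$, leave~\eqref{system} unsolvable. The words found for all choices together will then form $\mathbf p'$.

Pick $\mathbf u_i\in\mathbf p_i$. If no element of $G_i$ is $\le c$, the word $\mathbf u_i$ alone suffices. Otherwise, by~\eqref{coset}, the elements of $G_i$ that are $\le c$ form a coset $c_iH_i$. The unsolvability of~\eqref{system} then says that a certain element lies outside the image of a homomorphism
$$\Gamma\to G_0\times\prod_i\prod_{\mathbf u\in\mathbf p_i}G_i/H_i.$$
Some character is trivial on this image but not on that element. That is, there are characters $\chi$ of $G_0$ and $\chi_{\mathbf u}$ of $G_i/H_i$, for $\mathbf u\in\mathbf p_i$, such that for all $\xi\in\Gamma$
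\begin{equation}
\label{characters}
\chi(\mathbf w(\xi))\prod_i\prod_{\mathbf u\in\mathbf p_i}\chi_{\mathbf u}(\mathbf u(\xi))=1
\ne\chi(g)\prod_i\prod_{\mathbf u\in\mathbf p_i}\chi_{\mathbf u}(c_i).
\end{equation}

For each character $\psi$ of $G_i/H_i$, take the product of the words $\mathbf u\in\mathbf p_i$ with $\chi_{\mathbf u}=\psi$, and let $k$ be their number. Multiply this product by $\mathbf u_i^l$, where $l\ge1$ and $k+l\equiv1\pmod n$. We obtain a word $\mathbf v_{i,\psi}\in\langle\mathbf p_i\rangle$. If $\mathbf u_i(\xi)$ and $\mathbf v_{i,\psi}(\xi)$ lie in $c_iH_i$, then the product of those $k$ words takes a value in $c_i^kH_i$. If this holds for all $i$ and $\psi$, and also $\mathbf w(\xi)=g$, then the two outer expressions in~\eqref{characters} coincide, which is impossible. So the words $\mathbf u_i$ and $\mathbf v_{i,\psi}$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main2}}]
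By Lemma~\ref{Helly}, every identity of $S$ follows from $\Delta$ and inequalities $\mathbf w\le\mathbf p'$ of $S$ that involve at most $r+1$ words. Modulo $\Delta$, the exponents of the letters in these words lie in $\{0,1,\dots,n\}$. Suppose that two letters $x,y$ have the same exponent in each of the words. Deleting $y$ gives an equivalent inequality: substitute $x^n$ for $y$ in one direction, and $xy$ for $x$ in the other. Hence $S$ has a basis in at most $(n+1)^{r+1}+2$ letters, together with the ai-semiring axioms. By Birkhoff's theorem, a finite algebra with a basis in boundedly many letters is finitely based.
\end{proof}

\begin{lemma}
\label{small}
Suppose that $S$ satisfies~\eqref{power}.

\textup{1)} If $a\in S$ and $a^2=a^3$, then $a$ is an idempotent. In particular, $(S,\cdot)$ has no subsemigroup isomorphic to $B_2$.

\textup{2)} If $S$ is not Clifford, then it is neither fundamental nor locally Clifford.
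\end{lemma}
\begin{proof}
1) Put $z=a^2$ and $e=aa^{-1}$. Then $z=a^{n+1}\le a$ and $za^{-1}=(az)^{-1}=z$. So $z\le e$ and $ae=z$. It follows that $h=e+a$ satisfies $h^2=e+a+z=h$. Since idempotents commute, $h=eh=he=e+z=e$. Thus $a\le e$, and $a=e^{-1}a$ is an idempotent by Lemma~\ref{order}.

2) Among the elements lying in no subgroup, choose $a$ with $SaS$ minimal. The ideal $I=Sa^2S$ is strictly smaller than $SaS$, so it is a Clifford semigroup. Put $z=a^n$, $e=aa^{-1}$ and $f=a^{-1}a$. Since $a^2$ lies in a subgroup, $a^2=a^2z$. Hence $fe=a^{-1}a^2a^{-1}z=z$. Multiplying $a^{n+1}\le a$ by $a^{-1}$ on either side gives $z\le e$ and $z\le f$. Therefore $g=e+f$ is an idempotent with $ge=e$ and $fg=f$. So $a\in gSg$, and $S$ is not locally Clifford.

If $za=z$, then $a^2=a^3$, contrary to 1). Thus $za$ is a non-idempotent element of $I$. For any idempotent $h\in S$, the idempotent $hz$ is central in $I$, so $h\cdot za=hz\cdot za=za\cdot hz=za\cdot h$. Hence $S$ is not fundamental.
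\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{classification}}]
If $B_2\in\var S$, then $S$ is not commutative and Theorem~\ref{main1} applies. Otherwise $S$ is Clifford by Lemmas~\ref{B2} and~\ref{small}. Its subgroups are nilpotent, since a fundamental Clifford semigroup is a semilattice. If they are all abelian, then $S$ is commutative and Theorem~\ref{main2} applies. If not, then $S$ has a nonabelian nilpotent subgroup and is nonfinitely based by~\cite[Theorem~6.1]{Jackson-22}.
\end{proof}

\section{Proof of Theorem~\ref{main3}}
\label{sec3}

Let $\alpha\colon P\to G$ be a homomorphism of finite groups. In $(P^\flat)^\bot\times G^\flat$, consider the subsemiring that consists of the pairs $(g,\alpha(g))$, $(0,h)$, $(\bot,h)$ with $g\in P$, $h\in G$, and of all pairs with second entry $0$. Collapse the pairs with second entry $0$ to a single element $0$. The result is a Clifford ai-semiring, which we denote by $K(\alpha)$. Let $R=K(\rho)$, where $\rho$ is an epimorphism $\mathbb Z_9\to\mathbb Z_3$.

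As in the work of Ol'shanski\u\i~\cite{Olshanskii-74} and Jackson~\cite{Jackson-08}, the next proof uses large groups whose subgroups with few generators have homomorphisms that the whole group lacks.

\begin{lemma}
\label{Clifford}
The semiring $S=R\times\Sym_3^\flat$ is nonfinitely based.
\end{lemma}
\begin{proof}
For every $r$, the semiring $S$ satisfies
\begin{equation}
\label{commutators}
x\le x^7+\prod_{i=1}^r y_i^{17}z_i^{17}y_iz_i.
\end{equation}
Indeed, $\Sym_3^\flat$ satisfies $x^7\approx x$. In $R$, if the right side is not $0$, then its two summands have the same second entry. This entry is trivial because $\mathbb Z_3$ is abelian. Then the second entry of $x$ is trivial too, whence $x^7=x$.

Fix $m$, let $A=\mathbb Z_2^m$, and let $I$ be the set of nontrivial homomorphisms $\chi\colon A\to\{\pm1\}$. Put $G=\mathbb Z_3^I\rtimes A$, where $A$ acts on the $\chi$th coordinate through $\chi$. The group $G$ embeds in $\Sym_3^I$, so $G^\flat\in\var\Sym_3^\flat$. Each coordinate vector of $\mathbb Z_3^I$ is a commutator in $G$. Hence $b=(1,\dots,1)\in\mathbb Z_3^I$ is a product of $r=|I|$ commutators.

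Write $\mathbb Z_9$ multiplicatively with generator $g$, and define $\alpha\colon\mathbb Z_9\to G$ by $\alpha(g)=b$. In $K(\alpha)$, take $x=(g,b)$, and give $y_i,z_i$ values with first entry $\bot$ so that the product in~\eqref{commutators} equals $(\bot,b)$. The right side of~\eqref{commutators} is then $(g^7,b)$, so the inequality fails. Thus $K(\alpha)\notin\var S$.

Any fewer than $m$ elements of $K(\alpha)$ lie in $K(\alpha_0)$, where $\alpha_0\colon\mathbb Z_9\to G_0$ is the corestriction of $\alpha$ to a subgroup $G_0$ generated by $b$ and fewer than $m$ other elements. The image of $G_0$ in $A$ is a proper subgroup, so it lies in the kernel of some $\chi\in I$. The $\chi$th coordinate is therefore a homomorphism $G_0\to\mathbb Z_3$ that does not kill $b$. Changing its sign if necessary, we get $\gamma\colon G_0\to\mathbb Z_3$ with $\gamma\alpha_0=\rho$.

Consider in $R\times G_0^\flat$ the pairs $((s,\gamma(h)),h)$, where $(s,h)$ is a nonzero element of $K(\alpha_0)$, together with all pairs with second entry $0$. They form a subsemiring, and collapsing the latter pairs gives $K(\alpha_0)$. So $K(\alpha_0)\in\var S$. Thus $K(\alpha)$ satisfies all identities of $S$ in fewer than $m$ letters. As $m$ is arbitrary, $S$ is nonfinitely based.
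\end{proof}

We turn to $W$. Call $g$ the \emph{degree} of $(M,g)$. The semiring $W$ has a multiplicative identity $1$, and each element of degree $0$ is an idempotent and is $\le1$. Hence $W$ satisfies $x^3\le x$. Because of the identity element, letters may be deleted from any identity of $W$ as long as no word becomes empty.

Let $\gamma$ be a homomorphism from a free monoid $X^*$ to an additive group. For $\mathbf u\in X^*$ put
$$E_\gamma(\mathbf u)=\{(\gamma(\mathbf s),x)\mid x\in X\text{ and }\mathbf sx\text{ is a prefix of }\mathbf u\}.$$
This is the set of edges of the directed path in the Cayley graph that starts at $0$ and is labelled by $\mathbf u$.

\begin{lemma}
\label{criterion}
An inequality $\mathbf w\le\mathbf p$ holds in $W$ if and only if $c(\mathbf w)\subseteq c(\mathbf p)$ and, for each homomorphism $\gamma\colon c(\mathbf p)^*\to\mathbb Z_2$ that is constant on $\mathbf p$, there is $\mathbf u\in\mathbf p$ with $\gamma(\mathbf u)=\gamma(\mathbf w)$ and $E_\gamma(\mathbf u)\subseteq E_\gamma(\mathbf w)$.
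\end{lemma}
\begin{proof}
The first condition is necessary: send the letters of $\mathbf p$ to $1$ and all others to $\top$. The evaluations under which $\mathbf p\ne\top$ are those of the form $x\mapsto(M_x,\gamma(x))$ with $\gamma$ constant on $\mathbf p$. Under such an evaluation, a word $\mathbf u$ has degree $\gamma(\mathbf u)$. Row $i$ of its matrix is nonzero exactly when row $i+j$ of $M_x$ is nonzero for all $(j,x)\in E_\gamma(\mathbf u)$. This proves sufficiency. For the necessity of the second condition, make row $j$ of $M_x$ nonzero exactly when $(j,x)\in E_\gamma(\mathbf w)$, and compare degrees and rows $0$.
\end{proof}

Let $\Sigma$ be the set of all identities of $W$ in at most four letters. Fix a polynomial $\mathbf p$ and put $X=c(\mathbf p)$. Let $L$ be the set of words $\mathbf w\in X^+$ such that $\mathbf w\le\mathbf p$ follows from $\Sigma$.

Let $\pi\colon X^*\to G$ be the quotient of $X^*$ by the relations $x^2=(xy)^2=\mathbf u'\mathbf u''=1$, where $x,y\in X$ and $\mathbf u',\mathbf u''\in\mathbf p$. Then $G$ is a finite vector space over $\mathbb Z_2$, which we write additively. The homomorphisms $\gamma$ in Lemma~\ref{criterion} are the composites of $\pi$ with the linear functionals on $G$. We abbreviate $E_\pi$ to $E$.

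We need Simon's theorem on graphs~\cite[Chapter~VIII]{Eilenberg-76}. It states the following for a congruence on the paths of a directed graph. If $\ell^2\sim\ell$ and $\ell\ell'\sim\ell'\ell$ for all closed paths $\ell,\ell'$ at a common vertex, then any two paths with the same endpoints and the same set of edges are congruent.

\begin{lemma}
\label{monotone}
If $\mathbf u\in L$, $\mathbf w\in X^+$, $\pi(\mathbf w)=\pi(\mathbf u)$ and $E(\mathbf u)\subseteq E(\mathbf w)$, then $\mathbf w\in L$.
\end{lemma}
\begin{proof}
The following inequalities hold in $W$:
\begin{gather}
\label{insert}
svt\le st+u+uv,\qquad svt\le sv^2t+u+uv,\\
\label{delete}
ust\le u+uv+usvt,\\
\label{relators}
ux^2\le u+sxt,\qquad u(xy)^2\le u+ux^2+uy^2,\qquad uxy\le u+x+y.
\end{gather}
Indeed, if the right side is not $\top$, then $v$ in~\eqref{insert} has degree $0$, and so does the factor that follows $u$ on the left sides of~\eqref{delete} and~\eqref{relators}.

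Fix $\mathbf u_0\in\mathbf p$ and call $\mathbf v\in X^*$ \emph{neutral} if $\mathbf u_0\mathbf v\in L$. By the first inequality in~\eqref{insert}, inserting a neutral word anywhere in a word of $L$ gives a word of $L$. By~\eqref{delete}, deleting a neutral factor from a neutral word gives a neutral word. By~\eqref{relators}, the defining relators of $G$ are neutral. Therefore every $\mathbf v$ with $\pi(\mathbf v)=0$ is neutral.

Write $\mathbf v\sim\mathbf v'$ if $\mathbf{svt}\in L\iff\mathbf{sv}'\mathbf t\in L$ for all $\mathbf s,\mathbf t\in X^*$. By~\eqref{insert}, $\mathbf v\sim\mathbf v^2$ whenever $\pi(\mathbf v)=0$. Since $W$ satisfies $x^2y^2\approx y^2x^2$, any two such words commute modulo $\sim$. Simon's theorem, applied to the Cayley graph of $G$, now proves the lemma when $E(\mathbf u)=E(\mathbf w)$.

Otherwise, consider the first edge of $\mathbf w$ that is not in $E(\mathbf u)$. It starts at a vertex of $\mathbf u$. It also lies on a closed path in $E(\mathbf w)$, since otherwise every path in $E(\mathbf w)$ from $0$ to $\pi(\mathbf w)$ would use it. Insert this closed path into $\mathbf u$. We obtain a word of $L$ with a larger set of edges, still contained in $E(\mathbf w)$, and induction completes the proof.
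\end{proof}

The last step rests on the inequality
\begin{equation}
\label{pigeonhole}
xy\le x^3y+xy^3+(xy)^3.
\end{equation}
It holds in $W$ because, if $x,y\ne\top$, one of $x$, $y$, $xy$ has degree $0$. Pigeonhole identities of a similar kind are used for inclines in~\cite{Wu-26}.

\begin{lemma}
\label{final}
If $W$ satisfies $\mathbf w\le\mathbf p$, then $\mathbf w\in L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{criterion}, any such $\mathbf w$ lies in $X^+$, and $\pi(\mathbf w)$ is the common value of $\pi$ on $\mathbf p$. Suppose there is a counterexample, and choose one with $E=E(\mathbf w)$ maximal. By Lemmas~\ref{criterion} and~\ref{monotone}, we may replace $\mathbf w$ by any path with the same endpoints and the same set of edges.

Replacing a factor $\mathbf v$ of $\mathbf w$ by $\mathbf v^3$ adjoins to $E$ the translates by $\pi(\mathbf v)$ of the edges of this factor. The new word is still $\le\mathbf p$ in $W$. By maximality, it lies in $L$ whenever a new edge appears. So~\eqref{pigeonhole} gives the following property:
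\begin{itemize}
\item[$(*)$] for any adjacent nonempty factors $\mathbf x,\mathbf y$ of $\mathbf w$, cubing one of $\mathbf x$, $\mathbf y$, $\mathbf{xy}$ creates no new edge.
\end{itemize}

\emph{Case}~1: $E$ is strongly connected. Let $U$ be the group of translations that preserve $E$. Given three vertices of $E$, we can choose $\mathbf w$ so that $\mathbf x$ runs from the first to the second, $\mathbf y$ runs from the second to the third, and each of them uses all edges of $E$. By $(*)$, two of the three vertices are congruent modulo $U$. So the vertices lie in at most two cosets of $U$.

Choose a functional $\gamma$ that vanishes on $U$ and separates these cosets, and take $\mathbf u\in\mathbf p$ as in Lemma~\ref{criterion}. Suppose that $\mathbf u$ reads a letter $x$ at a vertex $g$ of $E$. Then $(g',x)\in E$ for some $g'$ with $\gamma(g')=\gamma(g)$. Hence $g'-g\in U$ and $(g,x)\in E$. By induction along $\mathbf u$, we get $E(\mathbf u)\subseteq E$. So $\mathbf w\in L$ by Lemma~\ref{monotone}, a contradiction.

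\emph{Case}~2: $\mathbf w=\mathbf w_0x\mathbf w_1$, where the edge read by $x$ lies on no closed path in $E$. Let $E_i$ and $V_i$ be the sets of edges and vertices of the part $\mathbf w_i$. Then $V_0\cap V_1=\varnothing$. Cubing a factor that contains the displayed $x$ puts its edge on a closed path, and therefore creates a new edge. By $(*)$, cubing a suffix of $\mathbf w_0$ creates none, and the cubed path stays in $E_0$.

Taking the whole of $\mathbf w_0$ as the suffix shows that $E_0$ is strongly connected. We can therefore choose $\mathbf w_0$ to have a suffix that starts at any prescribed vertex of $V_0$ and uses all edges of $E_0$. It follows that the translations preserving $E_0$ act transitively on $V_0$. The same argument applies to prefixes of $\mathbf w_1$. Let $U_i$ be the subspace spanned by the images under $\pi$ of the letters of $\mathbf w_i$. We conclude, also when some $\mathbf w_i$ is empty, that
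$$V_0=U_0,\qquad V_1=\pi(\mathbf w_0x)+U_1,\qquad E_i=V_i\times c(\mathbf w_i).$$

Since $V_0\cap V_1=\varnothing$, we have $\pi(x)\notin U_0+U_1$. Choose a functional that vanishes on $U_0+U_1$ but not on $\pi(x)$. Lemma~\ref{criterion} then provides a word $\mathbf u=\mathbf u_0x\mathbf u_1\in\mathbf p$ with $c(\mathbf u_i)\subseteq c(\mathbf w_i)$. Put $\mathbf m_i=\mathbf u_i\mathbf w_i$. As $\pi(\mathbf u)=\pi(\mathbf w)$, we have $\pi(\mathbf m_0)=\pi(\mathbf m_1)\in U_0\cap U_1$.

The semiring $W$ satisfies
$$y^2xz^2\le yxz+y^2x^3z^2+y^2(xz)^3z.$$
Indeed, if the right side is not $\top$, then $y$ and $z$ have equal degrees. The left side then equals the first, second or third summand when $z$, $x$ or $xz$, respectively, has degree $0$. Substitute $\mathbf m_0$ for $y$ and $\mathbf m_1$ for $z$, and multiply by $\mathbf w_0$ on the left and by $\mathbf w_1$ on the right.

The left side becomes a path with the same endpoints and edges as $\mathbf w$, so it is not in $L$. The second and third summands arise from it by cubing a factor that contains the displayed $x$, so they are in $L$. The first summand $\mathbf w_0\mathbf m_0x\mathbf m_1\mathbf w_1$ uses all of $E_0$, the edge $(\pi(\mathbf u_0),x)$, and all of $E_1$. Hence it uses all of $E(\mathbf u)$, and it is in $L$ by Lemma~\ref{monotone}. But then the left side is in $L$, a contradiction.
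\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main3}}]
The maximal subgroups of the Clifford semiring in Lemma~\ref{Clifford} embed in $\mathbb Z_9\times\Sym_3$, whose Sylow subgroups are abelian. This proves 1). By Lemma~\ref{final}, the identities of $W$ in at most four letters form a basis for $W$. Since $W$ is finite, 2) follows from Birkhoff's theorem.
\end{proof}

\end{document}
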